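\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\pow}{\mathscr{P}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ro}{ro}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}


\begin{document}

\title[Indestructibility of the first $n$ measurable cardinals]{Making the first $n$ measurable cardinals indestructibly strongly compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

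\begin{abstract}
We call a cardinal $\kappa$ \emph{indestructibly strongly compact} if it is strongly compact in every extension by $\kappa$-directed closed forcing. Apter and Gitik showed in 1998 that the least measurable cardinal can have this property, and their work left open whether the first two measurable cardinals can both have it. We show that they can. In fact, for each positive $n<\omega$ it is consistent, relative to $n$ supercompact limits of supercompact cardinals, that there are exactly $n$ measurable cardinals and all of them are indestructibly strongly compact. The proof combines sets which fail to reflect only at large cardinals, minimal elementary embeddings and a generic form of Menas's theorem on measurable limits of strongly compact cardinals.
\end{abstract}

\maketitle

\section{Introduction}\label{section_introduction}

For a regular cardinal $\kappa$, a forcing is \emph{$\kappa$-directed closed} if every directed set of fewer than $\kappa$ conditions has a lower bound. We call $\kappa$ \emph{indestructibly strongly compact} if it is strongly compact in every extension by $\kappa$-directed closed set forcing, including the trivial one. Laver \cite{Laver} proved that supercompactness can be made indestructible in this sense. A supercompact cardinal is a limit of measurable cardinals, but a strongly compact cardinal need not be. Magidor \cite{Magidor} showed that the least measurable cardinal can be strongly compact, and by unpublished work of Kimchi and Magidor the same holds for the first $n$ measurable cardinals (for a proof see \cite{AC}, and for a recent refinement see \cite{AKP}). Apter and Gitik \cite{AG} combined the two phenomena by making the least measurable cardinal indestructibly strongly compact. Their proof removes the measurable cardinals below $\kappa$ with Prikry forcing. It cannot be repeated at a second cardinal, because Prikry forcing destroys the strong compactness of all smaller cardinals. This left the following problem, which is studied in \cite{Sargsyan} and \cite{Apter22}.

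\begin{question}\label{question_main}
Can the first two measurable cardinals $\kappa_1<\kappa_2$ both be indestructibly strongly compact?
\end{question}

There are several partial answers. Apter and Gitik \cite{AG} made the \emph{measurability} of $\kappa_2$ indestructible. Sargsyan \cite{Sargsyan} made the strong compactness of the first $n$ measurable cardinals indestructible by a restricted class of forcings which includes Levy collapses. Apter \cite{Apter22} obtained full indestructibility at $\kappa_1$ together with indestructibility of the strong compactness of $\kappa_2$ by all of the Cohen forcings $\Add(\kappa_2,\theta)$. As far as we know, these are the strongest earlier results. In this article we answer Question \ref{question_main} affirmatively, for any finite number of cardinals.

\begin{theorem}\label{theorem_main}
Suppose that $\GCH$ holds, $\kappa_1<\dots<\kappa_n$ are supercompact limits of supercompact cardinals and no cardinal above $\kappa_n$ is measurable. Then there is a forcing extension in which $\kappa_1,\dots,\kappa_n$ are the only measurable cardinals, and each $\kappa_k$ is indestructibly strongly compact and satisfies $2^{\kappa_k}=\kappa_k^+$.
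\end{theorem}

The first and last hypotheses do not affect the consistency strength. One can force $\GCH$ while preserving all supercompact cardinals \cite{Menas76}, and then cut the universe at the least measurable cardinal above $\kappa_n$, if there is one. The large cardinal hypothesis is stronger than that of the partial results above, which use only supercompact cardinals.

In the model of Theorem \ref{theorem_main} no cardinal $\kappa$ is $\kappa^+$-supercompact. Thus every degree of strong compactness or supercompactness which occurs in the model is indestructible. This is \emph{universal indestructibility} in the sense of Apter and Hamkins \cite{AH}, with $n$ strongly compact cardinals. Apter \cite{Apter05} had obtained it with two.

Our starting point is the method by which Cody \cite{Cody} added a nonreflecting weakly compact set, and we take two ideas from it. First, if nonreflection is demanded only at large cardinals, then the forcing at $\delta$ has a dense $\rho$-directed closed subset for \emph{every} $\rho<\delta$ \cite[Lemma 5.3]{Cody}. This lets us destroy the measurability of $\delta$ while keeping master conditions for unboundedly many cardinals below $\delta$. Second, an embedding $j$ with $j(\delta)$ as small as possible has a target model in which $\delta$ has lost the relevant large cardinal property \cite[Lemma 4.4]{Cody}. This determines what the iteration does at stage $\delta$ in the target model. For measures, such uses of minimality are older, and occur in the Kimchi--Magidor argument.

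The main obstacle is the following. After a $\kappa$-directed closed forcing $\Q$, a supercompactness embedding can be lifted only in a further extension which destroys the measurability of $\kappa$. The usual way to dispose of this further extension is to build a generic filter over an ultrapower by counting dense sets. That requires $2^\kappa=\kappa^+$, which $\Q$ may destroy. We therefore do the counting at cardinals $\eta<\kappa$, where $\Q$ has no effect. These cardinals are not measurable, but each becomes strongly compact after forcing with any member of a coherent family of trees, and we show that this remains true after $\Q$. A normal measure on $\kappa$, applied twice, then combines the resulting generic ultrafilters into an actual one. This last step generalizes Menas's theorem \cite{Menas74} that a measurable limit of strongly compact cardinals is strongly compact.

The trees are a simplified form of the threading forcings for indexed squares (see \cite{CFM}, \cite{HLH} and \cite{LHL}). The resurrection of large cardinals by forcing with a tree goes back to Kunen \cite{Kunen}, and You and Yuan \cite{YY} used a measure on the width of an ascent path to recover partial strong compactness from such a resurrection. In our setting the widths are not measurable, and the measure is found only at their limit $\kappa$.

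Some remaining problems are collected in Section \ref{section_questions}.

\section{Preliminaries}\label{section_preliminaries}

We follow \cite{Kanamori} for large cardinals and \cite{Cummings} for iterated forcing. Every poset has a greatest element, which we adjoin if necessary. A poset is \emph{$\rho$-strategically closed} if Player II, who moves at even and limit stages, has a strategy for continuing a descending sequence through all stages below $\rho$. In such a poset, the intersection of fewer than $\rho$ dense open sets is dense.

\begin{definition}
For regular $\rho$, a poset is \emph{essentially $\rho$-directed closed} if it has a dense $\rho$-directed closed subset, which we may assume contains the greatest element. For inaccessible $\delta$, a poset is \emph{$\delta$-tame} if it is $\delta$-strategically closed and essentially $\rho$-directed closed for every regular $\rho<\delta$.
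\end{definition}

An essentially $\delta$-directed closed poset is $\delta$-tame. Both properties are preserved by two-step iterations, finite products, restrictions below a condition and lottery sums. Here the \emph{lottery sum} \cite{Hamkins} of a nonempty set of posets is their disjoint union with a new greatest element.

The next two lemmas are standard; see \cite[Sections 7--9]{Cummings}. The version of the first for essential closure follows from the version for directed closure, because the conditions whose coordinates are forced to lie in prescribed dense sets are dense in the iteration.

\begin{lemma}\label{lemma_tails}
Let $\P_\gamma$ be an Easton-support iteration, let $\beta<\gamma$ and let $\rho$ be regular. Suppose that every set of fewer than $\rho$ ordinals in $V^{\P_\beta}$ is covered by a ground model set of size less than $\rho$, and that every nontrivial stage in $[\beta,\gamma)$ is at least $\rho$. If the iterands at these stages are forced to be $\rho$-strategically closed, then so is the quotient $\P_\gamma/\P_\beta$. The same holds for essential $\rho$-directed closure.
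\end{lemma}

\begin{lemma}\label{lemma_standard}
Let $M$ be an inner model of $\ZFC$ with ${}^\lambda M\subseteq M$, and let $\P\in M$.
\begin{enumerate}
\item If $|\P|\leq\lambda$ and $G\subseteq\P$ is generic over $V$, then $M[G]$ is closed under $\lambda$-sequences in $V[G]$.
\item Suppose that $\P$ is $\lambda^+$-strategically closed in $M$, and that its dense subsets in $M$ number at most $\lambda^+$ in $V$. Then every condition lies in an $M$-generic filter $G\in V$, and ${}^\lambda M[G]\subseteq M[G]$.
\end{enumerate}
\end{lemma}

We also use two classical facts. If $G$ is generic for $\P$ over $N$, $H$ is generic for $j(\P)$ over $M$ and $j[G]\subseteq H$, then the elementary embedding $j:N\to M$ lifts to $j:N[G]\to M[H]$. By the Levy--Solovay theorem \cite{LS}, forcing of size less than $\delta$ neither creates nor destroys the measurability of $\delta$, and it preserves the supercompactness of $\delta$.

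The following well-known lemma supplies our minimal embeddings.

\begin{lemma}\label{lemma_minimal}
Suppose that $\delta$ is supercompact and $\lambda=\beth_\lambda$ has cofinality $\delta^+$. There is an ultrapower embedding $j:V\to M$ by a normal fine measure on $P_\delta\lambda$ such that, in $M$, $\lambda$ is the least cardinal $\theta\geq\delta$ for which $\delta$ is not $\theta$-supercompact.
\end{lemma}

\begin{proof}
Choose the measure so as to minimize $j(\delta)$. Since ${}^\lambda M\subseteq M$ and $|V_\lambda|=\lambda$, we have $V_\lambda\subseteq M$. So $\delta$ is $\theta$-supercompact in $M$ whenever $\delta\leq\theta<\lambda$. Suppose that $U$ is a normal fine measure on $P_\delta\lambda$ in the sense of $M$. As $|P_\delta\lambda|=\lambda$, the model $M$ contains every function from $P_\delta\lambda$ to $\lambda$. Hence $U$ is a normal fine measure in $V$, and $M$ computes $j_U(\delta)$ correctly. In $M$ this ordinal has size at most $2^\lambda$, while $j(\delta)$ is an inaccessible cardinal above $\lambda$. Thus $j_U(\delta)<j(\delta)$, contrary to our choice.
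\end{proof}

\section{Strong compactness and forcing}\label{section_ultrafilters}

In this section we give two ways of turning generic ultrafilters into ultrafilters of the ground model. For a poset $\B$, let $\ro(\B)$ be the complete Boolean algebra of regular open subsets of $\B$, where open means downward closed. Meets in $\ro(\B)$ are intersections, and $\|\varphi\|=\{p: p\Vdash\varphi\}$ belongs to $\ro(\B)$. An ultrafilter on $\ro(\B)$, or on a field of sets, is \emph{$\delta$-complete} if it is closed under intersections of fewer than $\delta$ members. An ultrafilter on a field of subsets of $P_\delta\lambda$ is \emph{fine} if it contains $\{x:\xi\in x\}$ for every $\xi<\lambda$.

\begin{lemma}\label{lemma_removal}
Let $\mathcal A$ be a $\delta$-complete field of subsets of $P_\delta\lambda$. Suppose that $\ro(\B)$ carries a $\delta$-complete ultrafilter, and that $\B$ is $\delta$-strategically closed and forces that there is a $\delta$-complete fine ultrafilter on $\check{\mathcal A}$. Then there is a $\delta$-complete fine ultrafilter on $\mathcal A$.
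\end{lemma}

\begin{proof}
Let $F$ be the ultrafilter on $\ro(\B)$ and let $\dot U$ name the ultrafilter on $\mathcal A$. The map $X\mapsto\|\check X\in\dot U\|$ is a Boolean homomorphism from $\mathcal A$ to $\ro(\B)$. It preserves intersections of fewer than $\delta$ sets, and it sends each $\{x:\xi\in x\}$ to $\B$. The preimage of $F$ under this map is as required.
\end{proof}

The first case of the next lemma is the counting argument from the Kimchi--Magidor theorem. The second case is classical; see \cite{HS}.

\begin{lemma}\label{lemma_existence}
Let $\B$ be $\delta$-strategically closed. Then $\ro(\B)$ carries a $\delta$-complete ultrafilter if either
\begin{enumerate}
\item $\delta$ is measurable, $2^\delta=\delta^+$ and $|\B|\leq\delta$, or
\item $\delta$ is strongly compact.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $j:V\to M$ be the ultrapower by a normal measure on $\delta$. Since $|j(\pow(\B))|\leq\delta^+$, Lemma \ref{lemma_standard}(2) gives an $M$-generic filter $g\subseteq j(\B)$. Let $F=\{b\in\ro(\B): j(b)\cap g\neq\emptyset\}$. By genericity, $F$ is an ultrafilter. If $\rho<\delta$ and $b_\nu\in F$ for all $\nu<\rho$, then $g$ meets $\bigcap_{\nu<\rho}j(b_\nu)=j(\bigcap_{\nu<\rho}b_\nu)$, again by genericity.

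For (2), the dense open sets generate a $\delta$-complete filter on the set $\B$. Extend it to a $\delta$-complete ultrafilter $U$. The union of a regular open set and its Boolean complement is dense open, so $U\cap\ro(\B)$ is a $\delta$-complete ultrafilter on $\ro(\B)$.
\end{proof}

Under a chain condition these ultrafilters persist to outer models.

\begin{lemma}\label{lemma_persistence}
Let $W_0\subseteq W$ be transitive models of $\ZFC$ with the same $\delta$-sequences of ordinals, and suppose that $\B\in W_0$ is $\delta^+$-c.c.\ in $W$. Then $\ro(\B)^{W_0}=\ro(\B)^W$, and every $\delta$-complete ultrafilter on this algebra in $W_0$ is still one in $W$.
\end{lemma}

\begin{proof}
Every $\delta$-sequence in $W$ of elements of $W_0$ belongs to $W_0$. Given $b\in\ro(\B)^W$, choose in $W$ an antichain $A$ which is maximal among those contained in $b$. Then $|A|\leq\delta$, so $A\in W_0$. Since $b$ is the set of $p$ such that every $q\leq p$ is compatible with a member of $A$, we have $b\in W_0$. Being regular open is absolute, so the two algebras coincide. The two models also have the same sequences of length less than $\delta$ from this algebra.
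\end{proof}

Our second method is a generalization of Menas's theorem. In place of an ultrafilter for each $\alpha<\kappa$, it asks only for a homomorphism into $\pow(\alpha)$ modulo the bounded sets. Partitions are allowed to have empty pieces.

\begin{lemma}\label{lemma_averaging}
Let $U$ be a normal measure on $\kappa$, let $E\in U$ and let $\lambda\geq\kappa$. Suppose that for each $\alpha\in E$ there is a function $h_\alpha:\pow(P_\kappa\lambda)\to\pow(\alpha)$ such that
\begin{enumerate}
\item $h_\alpha(\{x:\xi\in x\})=\alpha$ for all $\xi<\lambda$, and
\item if $\rho<\alpha$ and $\langle X_\nu:\nu<\rho\rangle$ is a partition of $P_\kappa\lambda$, then for all sufficiently large $i<\alpha$ there is exactly one $\nu$ with $i\in h_\alpha(X_\nu)$.
\end{enumerate}
Then $\kappa$ is $\lambda$-strongly compact.
\end{lemma}

\begin{proof}
For $X\subseteq P_\kappa\lambda$, put
\[X\in\mathcal U\iff\bigl\{i<\kappa:\{\alpha\in E: i\in h_\alpha(X)\}\in U\bigr\}\in U.\]
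Let $\langle X_\nu:\nu<\rho\rangle$ be a partition of $P_\kappa\lambda$ with $\rho<\kappa$. For $\alpha\in E$ above $\rho$, condition (2) holds from some threshold below $\alpha$ onward. By normality, a single threshold $i_0$ works for $U$-almost all $\alpha$. By $\kappa$-completeness, for each $i\in[i_0,\kappa)$ there is exactly one $\nu=\nu(i)$ such that $i\in h_\alpha(X_\nu)$ for $U$-almost all $\alpha$. The function $i\mapsto\nu(i)$ is constant on a set in $U$, so exactly one $X_\nu$ belongs to $\mathcal U$.

A family which contains exactly one piece of every partition into fewer than $\kappa$ pieces is a $\kappa$-complete ultrafilter. By (1), $\mathcal U$ is fine.
\end{proof}

\section{Adding nonreflecting sets and subadditive colorings}\label{section_posets}

We need two ways of destroying measurability. For inaccessible $\delta$, let $\S(\delta)$ consist of the functions $s:\gamma\to 2$, where $\gamma<\delta$, such that $\{\xi<\nu:s(\xi)=1\}$ is nonstationary in $\nu$ for every inaccessible $\nu\leq\gamma$. The order is reverse inclusion. This is the analogue, for stationary subsets of inaccessible cardinals, of the poset $\Q(\gamma,W)$ from \cite{Cody}. It has size $\delta$ and depends only on $V_\delta$. For a cardinal $\Omega\geq\delta$, let
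\[\K(\delta,\Omega)=\Add(\delta,\Omega)\times\S(\delta).\]

\begin{lemma}\label{lemma_S}
Let $\delta$ be inaccessible and let $\Omega\geq\delta$.
\begin{enumerate}
\item $\S(\delta)$ is $\delta$-tame and forces that $\delta$ is not measurable.
\item $\K(\delta,\Omega)$ is $\delta$-tame and $\delta^+$-c.c., and it forces that there is no measurable cardinal in $[\delta,\Omega]$. If no cardinal above $\Omega$ is measurable, then it forces that there is no measurable cardinal ${\geq}\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let Player II answer a position whose union is $u$ with $u\cup\{(\dom(u),0)\}$. At a limit stage the places of her earlier zeros form a club in $\dom(u)$, so her move is a condition. Thus $\S(\delta)$ is $\delta$-strategically closed. For regular $\rho<\delta$, the conditions with domain greater than $\rho$ are dense. A directed set of fewer than $\rho$ such conditions is a chain, whose union either belongs to the chain or has a singular ordinal as its domain. In both cases the union is a condition. Hence $\S(\delta)$ is $\delta$-tame.

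Let $S\subseteq\delta$ be the set whose characteristic function is added. Given $s_0$ and a name $\dot C$ for a club, choose $s_{m+1}\leq s_m$ forcing that $\dot C$ meets $[\dom(s_m),\dom(s_{m+1}))$, and let $\gamma=\sup_{m<\omega}\dom(s_m)$. Then $\bigcup_m s_m\cup\{(\gamma,1)\}$ is a condition which forces $\gamma\in\dot C\cap\dot S$. So $S$ is stationary and reflects at no inaccessible cardinal. A measurable cardinal has no such subset.

For (2), tameness follows from (1), and the chain condition follows from the $\Delta$-system lemma. The first factor leaves $V_\delta$ unchanged and $\delta$ inaccessible, so the second factor makes $\delta$ nonmeasurable by (1). In the extension $\Omega$ injects into $\pow(\delta)$, so there is no strong limit cardinal in $(\delta,\Omega]$. Finally, the poset is smaller than every inaccessible cardinal above $\Omega$, so the last assertion follows from the Levy--Solovay theorem.
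\end{proof}

Now let $\alpha$ be an infinite regular cardinal. Given a coloring $d:[\zeta]^2\to\alpha$ and $i<\alpha$, write $\beta\leq_i\gamma$ if either $\beta=\gamma$, or $\beta<\gamma$ and $d(\beta,\gamma)\leq i$. These relations increase with $i$. We say that $d$ is \emph{subadditive} if each $\leq_i$ is a tree order, meaning that it is transitive and that each set $B_i(\gamma)=\{\beta:\beta\leq_i\gamma\}$ is a $\leq_i$-chain. We put $d(\gamma,\gamma)=0$.

For inaccessible $\eta>\alpha$, let $\D(\eta,\alpha)$ consist of the subadditive colorings $p:[\gamma_p+1]^2\to\alpha$ with $\gamma_p<\eta$, ordered by reverse inclusion. We call $\gamma_p$ the \emph{top} of $p$.

\begin{lemma}\label{lemma_extending}
The following hold in $\D(\eta,\alpha)$ for all $i<\alpha$.
\begin{enumerate}
\item Suppose that $\gamma\leq\gamma_p$, that $\beta\leq_i\gamma$ in $p$ and that $m<\alpha$. Then there is $q\leq p$ with $\gamma_q=\gamma_p+1$ such that $\beta\leq_0\gamma_q$, $\gamma\leq_i\gamma_q$, and $q(\xi,\gamma_q)\geq m$ whenever $\gamma<\xi\leq\gamma_p$.
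\item If the tops of a strictly decreasing sequence of conditions of limit length less than $\eta$ form a $\leq_i$-chain, then the sequence has a lower bound whose top is $\leq_i$-above all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:[\zeta]^2\to\alpha$ be subadditive. Suppose that $\langle B_k:k<\alpha\rangle$ is a $\subseteq$-increasing sequence with union $\zeta$, and that each $B_k$ is a possibly empty $\leq_k$-chain which is downward closed under $\leq_k$. Setting $d(\xi,\zeta)=\min\{k:\xi\in B_k\}$ makes $B_k$ the set of strict $\leq_k$-predecessors of $\zeta$, so it gives a subadditive coloring of $[\zeta+1]^2$. It therefore suffices to specify the sets $B_k$.

For (1), let $m'=\max\{i,m,p(\gamma,\gamma_p)\}$ and use
\[B_k=\begin{cases}B_k(\beta)&\text{if }k<i,\\ B_k(\gamma)&\text{if }i\leq k<m',\\ B_k(\gamma_p)&\text{if }m'\leq k.\end{cases}\]
For (2), let $d$ be the union of the conditions and let $c$ be the set of their tops. Use $B_k=\emptyset$ for $k<i$, and $B_k=\bigcup_{\gamma\in c}B_k(\gamma)$ for $k\geq i$.
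\end{proof}

By Lemma \ref{lemma_extending}, every condition has extensions with arbitrarily large tops below $\eta$. So $\D(\eta,\alpha)$ adds a subadditive coloring $d:[\eta]^2\to\alpha$. In $V[d]$, let $\T_i$ be the forcing with underlying set $\eta$ in which $\gamma$ is stronger than $\beta$ when $\beta\leq_i\gamma$.

\begin{lemma}\label{lemma_D}
Let $\D=\D(\eta,\alpha)$.
\begin{enumerate}
\item $\D$ has size $\eta$, is $\alpha$-directed closed and is $\eta$-strategically closed.
\item For every $i<\alpha$, the iteration $\D*\dot\T_i$ is essentially $\eta$-directed closed.
\item In $V[d]$, if $D_i\subseteq\T_i$ is dense open for each $i<\alpha$, then some $\gamma<\eta$ belongs to every $D_i$.
\item In $V[d]$, the cardinal $\eta$ is not measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Directed sets are chains. Since $\alpha$ is regular, the tops in a chain of fewer than $\alpha$ conditions form a $\leq_i$-chain for some $i<\alpha$. So the chain has a least element or Lemma \ref{lemma_extending}(2) applies. For strategic closure, Player II keeps the tops of her own moves in a $\leq_0$-chain. At successor stages she uses Lemma \ref{lemma_extending}(1), with $\beta=\gamma$ her previous top. At limit stages she uses Lemma \ref{lemma_extending}(2).

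(2) By Lemma \ref{lemma_extending}(1), the conditions $(p,\check\gamma_p)$ are dense in $\D*\dot\T_i$. A directed set of them is a chain whose tops form a $\leq_i$-chain. By Lemma \ref{lemma_extending}(2), this dense set is $\eta$-directed closed.

(3) Suppose $p_0$ forces that each $\dot D_i$ is dense open in $\dot\T_i$. We build a decreasing sequence $\langle p_i:i\leq\alpha\rangle$ whose tops $\gamma_i$ form a $\leq_0$-chain, using Lemma \ref{lemma_extending}(2) at limits. Given $p_i$, choose $p'\leq p_i$ and $\gamma\leq\gamma_{p'}$ such that $\gamma_i\leq_i\gamma$ and $p'\Vdash\gamma\in\dot D_i$. Lemma \ref{lemma_extending}(1) gives $p_{i+1}\leq p'$ with $\gamma_i\leq_0\gamma_{i+1}$ and $\gamma\leq_i\gamma_{i+1}$. Then $p_\alpha$ forces that $\gamma_\alpha$ lies in every $\dot D_i$.

(4) It is enough to show that $d$ has no homogeneous set of size $\eta$. Suppose $p_0$ forces that $\dot X$ is unbounded in $\eta$ and homogeneous of color $i$. We again build $\langle p_\xi:\xi\leq\alpha\rangle$ with tops $\gamma_\xi$ forming a $\leq_0$-chain. Given $p_\xi$, choose $p'\leq p_\xi$ and $\beta_\xi\in(\gamma_\xi,\gamma_{p'}]$ with $p'\Vdash\beta_\xi\in\dot X$. Apply Lemma \ref{lemma_extending}(1) to $p'$, with $\beta=\gamma=\gamma_\xi$ and $m=\xi$, to obtain $p_{\xi+1}$ with $p_{\xi+1}(\beta_\xi,\gamma_{\xi+1})\geq\xi$.

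Now choose $q\leq p_\alpha$ and $\beta\in(\gamma_\alpha,\gamma_q]$ with $q\Vdash\beta\in\dot X$, and let $k=\max\{i,q(\gamma_\alpha,\beta)\}$. For every $\xi<\alpha$, both $\beta_\xi$ and $\gamma_{\xi+1}$ lie in $B_k(\beta)$, so $\beta_\xi\leq_k\gamma_{\xi+1}$. For $\xi>k$ this is a contradiction.
\end{proof}

\section{Making strong compactness indestructible}\label{section_main}

Until the proof of Theorem \ref{theorem_main} we assume the following.
\begin{itemize}
\item $\kappa$ is a supercompact limit of supercompact cardinals.
\item $\mu<\kappa$ is regular and uncountable, and $2^\nu=\nu^+$ for all cardinals $\nu\geq\mu$.
\item The measurable cardinals are bounded.
\end{itemize}
By the Levy--Solovay theorem, the last assumption persists to all set forcing extensions.

For Mahlo $\beta<\kappa$, let $f(\beta)$ be the least cardinal $\theta\geq\beta$ such that $\beta$ is not $\theta$-supercompact, and let $f(\beta)=\beta$ if there is none. If $\delta>\beta$ is supercompact then $V_\delta\prec_{\Sigma_2}V$, and hence $f(\beta)<\delta$. By recursion, call a Mahlo cardinal $\beta\in(\mu,\kappa)$ \emph{active} if $f(\bar\beta)<\beta$ for every active $\bar\beta<\beta$. Every Mahlo cardinal in $(\mu,\kappa)$ then lies in $[\beta,f(\beta)]$ for some active $\beta$.

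Let $E$ be the set of Mahlo cardinals in $(\mu,\kappa)$ which are limits of supercompact cardinals. For $\alpha\in E$, let $\eta_\alpha$ be the least supercompact cardinal above $\alpha$. If $\alpha<\alpha'$ are in $E$, then $\eta_\alpha<\alpha'$. All members of $E$ are active, as are all supercompact cardinals in $(\mu,\kappa)$. These notions are always computed in $V$.

Let $\P=\P(\mu,\kappa)$ be the Easton-support iteration of length $\kappa$ whose iterand at stage $\beta$ is defined in $V^{\P_\beta}$ as follows.
\begin{itemize}
\item If $\beta=\eta_\alpha$ for some $\alpha\in E$, the iterand is $\D(\eta_\alpha,\alpha)$.
\item If $\beta$ is any other active cardinal, the iterand is the lottery sum of all $\beta$-tame posets of rank less than $f(\beta)+\omega$ which force that there is no measurable cardinal in $[\beta,f(\beta)]$.
\item At all other stages the iterand is trivial.
\end{itemize}
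The next lemma, which is proved by induction along with the construction, shows that the iterands are well defined. In particular, the lottery at $\beta$ is nonempty because it includes $\K(\beta,f(\beta))$. Let $G\subseteq\P$ be generic over $V$, and let $G_\beta$ be its restriction to $\P_\beta$.

\begin{lemma}\label{lemma_iteration}
The iteration has the following properties.
\begin{enumerate}
\item If $\beta$ is active or $\beta=\kappa$, then $\P_\beta$ is $\beta$-c.c.\ of size at most $\beta$, and $\beta$ is inaccessible in $V[G_\gamma]$ for all $\gamma\leq\kappa$.
\item If $\beta$ is active and $\beta'$ is the next active cardinal, then $|\P_{\beta+1}|<\beta'$, and $\P_\gamma/G_{\beta+1}$ is $\beta'$-strategically closed whenever $\beta<\gamma\leq\kappa$.
\item $\P$ is essentially $\mu$-directed closed. For $\alpha\in E$, the quotient $\P/G_{\eta_\alpha+1}$ is essentially $\eta_\alpha$-directed closed.
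\item In $V[G]$ there is no measurable cardinal in $(\mu,\kappa)$, and $2^\nu=\nu^+$ for all cardinals $\nu\geq\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The iterand at an active stage $\beta$ is $\beta$-strategically closed, and it is smaller than the least inaccessible cardinal above $f(\beta)$. So if $\beta$ is active or $\beta=\kappa$, then $|\P_\gamma|<\beta$ for all $\gamma<\beta$. Since $\beta$ is Mahlo, $\P_\beta$ is $\beta$-c.c.\ of size at most $\beta$. Lemma \ref{lemma_tails} now gives (2), and shows that the forcing from stage $\beta$ onward is $\beta$-strategically closed. For each $\nu<\beta$, all new subsets of $\nu$ are added by some $\P_\gamma$ with $\gamma<\beta$. Hence $\beta$ remains inaccessible, and (1) holds.

Part (3) also follows from Lemma \ref{lemma_tails}. A lottery at $\beta$ is essentially $\rho$-directed closed for all regular $\rho<\beta$. The iterand at $\eta_{\alpha'}$ is $\alpha'$-directed closed, where $\alpha'>\mu$, and where $\alpha'>\eta_\alpha$ if $\eta_{\alpha'}>\eta_\alpha$. The covering hypothesis holds at $\eta_\alpha$ because $\P_{\eta_\alpha+1}$ consists of an $\eta_\alpha$-c.c.\ forcing followed by an $\eta_\alpha$-strategically closed one.

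For (4), suppose that $\nu\in(\mu,\kappa)$ is measurable in $V[G]$. Then $\nu$ is Mahlo in $V$, so $\nu\in[\beta,f(\beta)]$ for some active $\beta$. The cardinal $\nu$ is not measurable in $V[G_{\beta+1}]$. This holds by the definition of the lottery, or by Lemma \ref{lemma_D}(4) when $\beta=f(\beta)=\eta_\alpha$. By (2), the rest of the iteration adds no subsets of $\nu$ or of $\pow(\nu)$, a contradiction. The assertion about powers holds because $|\P|=\kappa$.
\end{proof}

The next lemma is the only place where we lift a supercompactness embedding.

\begin{lemma}\label{lemma_lifting}
Let $\delta\in(\mu,\kappa]$ be supercompact in $V$. Let $W=V[G_\delta][g]$ be an extension of $V[G_\delta]$ by an essentially $\delta$-directed closed poset $\Q$, and let $W[r]$ be an extension of $W$ by a $\delta$-tame poset $\R$. Suppose that $W[r]$ has no measurable cardinal ${\geq}\delta$. Then for every $\theta\geq\delta$ there is, in $W[r]$, a $\delta$-complete fine ultrafilter on $\pow(P_\delta\theta)^W$.
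\end{lemma}

\begin{proof}
Choose a condition in $g*r$ which forces that there is no measurable cardinal ${\geq}\delta$, and let $\B$ be the restriction of $\Q*\dot\R$ below it. Then $\B$ is $\delta$-tame in $V[G_\delta]$. In $V$, choose a limit ordinal $\chi>\theta$ such that $V_\chi$ contains $\P_\delta$ and names for $\Q$, $\R$ and $\B$. Choose $\lambda=\beth_\lambda>\chi$ of cofinality $\delta^+$, and let $j:V\to M$ be given by Lemma \ref{lemma_minimal}. Note that $|j(V_\chi)|\leq|V_\chi|^\lambda=\lambda^+$.

The first $\delta$ stages of $j(\P_\delta)$ form $\P_\delta$. In $M$ the cardinal $\delta$ is active, since it is Mahlo and closed under $j(f)$. By the choice of $j$, it is not supercompact in $M$, and $j(f)(\delta)=\lambda$. Thus stage $\delta$ of $j(\P_\delta)$ is a lottery. The models $M[G_\delta]$ and $V[G_\delta]$ have the same sets of rank less than $\lambda$, and $\lambda$ is singular in $M$. Hence, in $M[G_\delta]$, the poset $\B$ is $\delta$-tame and forces that there is no measurable cardinal in $[\delta,\lambda]$. So $\B$ occurs in the lottery, and we may use $g*r$ as the generic filter at stage $\delta$.

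We now work in $W[r]$. By Lemma \ref{lemma_standard}(1), $M[G_\delta][g*r]$ is closed under $\lambda$-sequences. The next active cardinal of $M$ is inaccessible in $M$ and greater than $\lambda$, so the rest of $j(\P_\delta)$ is $\lambda^+$-strategically closed in $M[G_\delta][g*r]$. Each of its dense subsets in that model has a name in $j(V_\chi)$. Lemma \ref{lemma_standard}(2) therefore gives a generic filter $H$ for it. Put $\widehat G=G_\delta*(g*r)*H$. Conditions in $\P_\delta$ have bounded support, so $j[G_\delta]\subseteq\widehat G$ and $j$ lifts to $j:V[G_\delta]\to M[\widehat G]$. The model $M[\widehat G]$ is still closed under $\lambda$-sequences.

Let $\Q'\in V[G_\delta]$ be a dense $\delta$-directed closed subset of $\Q$. The set $j[g\cap\Q']$ belongs to $M[\widehat G]$, where it is a directed subset of $j(\Q')$ of size less than $j(\delta)$. Let $q$ be a lower bound for it. In $M[\widehat G]$ the poset $j(\Q)$ is $\lambda^+$-strategically closed, and its dense subsets have names in $j(V_\chi)$. So there is an $M[\widehat G]$-generic filter $\widehat g\subseteq j(\Q)$ with $q\in\widehat g$, and $j$ lifts to $j:W\to M[\widehat G][\widehat g]$.

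Since $j[\theta]\in M$ has size less than $j(\delta)$ there, the set
\[\{X\in\pow(P_\delta\theta)^W: j[\theta]\in j(X)\}\in W[r]\]
is a fine ultrafilter on $\pow(P_\delta\theta)^W$. It is $\delta$-complete because $j$ has critical point $\delta$ and $\R$ adds no sequences of length less than $\delta$.
\end{proof}

Indestructible measurability now follows by an indirect argument of the kind used in \cite{AG} and \cite{AH}.

\begin{lemma}\label{lemma_measurable}
Let $\delta\in(\mu,\kappa]$ be supercompact in $V$. Then $\delta$ is measurable in every extension $W$ of $V[G_\delta]$ by essentially $\delta$-directed closed forcing.
\end{lemma}

\begin{proof}
Suppose that $\delta$ is not measurable in $W$. In $W$, let $\rho=(2^\delta)^+$ and let $\Omega>\rho$ be a cardinal above all measurable cardinals. Let $W'$ be an extension of $W$ by $\Add(\rho,\Omega)$. No subsets of $\delta$ or of $\pow(\delta)$ are added, so $\delta$ is not measurable in $W'$. There is no inaccessible cardinal of $W'$ in $(\delta,\Omega]$, and by the Levy--Solovay theorem there is no measurable cardinal above $\Omega$. But $W'$ is an extension of $V[G_\delta]$ by essentially $\delta$-directed closed forcing. By Lemma \ref{lemma_lifting}, applied to $W'$ with $\R$ trivial, $\delta$ is strongly compact in $W'$. This is a contradiction.
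\end{proof}

In the following theorem, the intermediate model $W_0$ makes room for the preparation of finitely many larger cardinals.

\begin{theorem}\label{theorem_local}
Let $W_0$ be an extension of $V[G]$ by essentially $\kappa$-directed closed forcing. Suppose that in $W_0$ there are only finitely many measurable cardinals $\delta\geq\kappa$, and that each of them satisfies $2^\delta=\delta^+$. Then $\kappa$ is indestructibly strongly compact in $W_0$.
\end{theorem}

\begin{proof}
Let $W$ be an extension of $W_0$ by $\kappa$-directed closed forcing. We must show that $\kappa$ is strongly compact in $W$.

Fix $\alpha\in E$ and write $\eta=\eta_\alpha$. Let $d:[\eta]^2\to\alpha$ be the coloring added at stage $\eta$, and let $\langle\T_i:i<\alpha\rangle$ be the associated trees. By Lemma \ref{lemma_iteration}(2), the models $V[G_{\eta+1}]$, $W_0$ and $W$ have the same $\eta$-sequences of ordinals. Our first goal is to show that every $\T_i$ forces over $W$ that $\eta$ is strongly compact. So fix $i<\alpha$, and let $b\subseteq\T_i$ be generic over $W$. We make three observations.
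\begin{enumerate}
\item[(a)] \emph{Both $W_0[b]$ and $W[b]$ are extensions of $V[G_\eta]$ by essentially $\eta$-directed closed forcing.} By Lemma \ref{lemma_iteration}(3), $W=V[G_{\eta+1}][y]$, where $y$ is generic for an essentially $\eta$-directed closed poset. By the product lemma, $W[b]=V[G_\eta][d*b][y]$. By Lemma \ref{lemma_D}(2), $d*b$ is generic for an essentially $\eta$-directed closed poset. In particular $b$ adds no sequences of length less than $\eta$ to $V[G_{\eta+1}]$, so the poset which adds $y$ is still essentially $\eta$-directed closed in $V[G_\eta][d*b]$. The argument for $W_0$ is the same.
\item[(b)] \emph{$W_0[b]$ and $W[b]$ have the same $\eta$-sequences of ordinals.} Since $|\T_i|=\eta$, every such sequence in $W[b]$ has a name which is coded by an $\eta$-sequence of ordinals in $W$, and this name belongs to $W_0$.
\item[(c)] \emph{In $W_0[b]$, the measurable cardinals ${\geq}\eta$ form a finite sequence $\eta=\delta_0<\dots<\delta_m$, and $2^{\delta_k}=\delta_k^+$ for all $k\leq m$.} The cardinal $\eta$ is measurable by (a) and Lemma \ref{lemma_measurable}. We have $2^\eta=\eta^+$ in $V[G_{\eta+1}]$, hence in $W_0$, and hence in $W_0[b]$. Above $\eta$, the assertion holds in $W_0$ by Lemma \ref{lemma_iteration}(4) and our hypothesis, and it is preserved by forcing of size $\eta$.
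\end{enumerate}

\textsc{Step 1.} We show that $\eta$ is strongly compact in $W_0[b]$.

Fix $\theta\geq\eta$ and let $\mathcal A=\pow(P_\eta\theta)^{W_0[b]}$. Put $N_{m+1}=W_0[b]$. For $k=m,m-1,\dots,0$ in turn, let $N_k$ be an extension of $N_{k+1}$ by $\S(\delta_k)$. The forcing at $\delta_k$ has size $\delta_k$ and leaves $V_{\delta_k}$ unchanged. By downward induction, using Lemma \ref{lemma_S}(1) and the Levy--Solovay theorem, we see that $\delta_k$ is the largest measurable cardinal of $N_{k+1}$, that $2^{\delta_k}=\delta_k^+$ there, and that $N_k$ has no measurable cardinal ${\geq}\delta_k$. All of these models have the same sequences of ordinals of length less than $\eta$, so $\mathcal A$ is an $\eta$-complete field of sets in each.

The model $N_0$ is an extension of $W_0[b]$ by $\eta$-tame forcing. By (a) and Lemma \ref{lemma_lifting}, it contains an $\eta$-complete fine ultrafilter on $\mathcal A$, however the generic filters were chosen. Suppose that $k\leq m$ and that $N_k$ contains such an ultrafilter for every choice of the generic filters. Then $\S(\delta_k)$ forces over $N_{k+1}$ that there is one. By Lemma \ref{lemma_existence}(1), $\ro(\S(\delta_k))$ carries a $\delta_k$-complete ultrafilter in $N_{k+1}$. So Lemma \ref{lemma_removal} gives an $\eta$-complete fine ultrafilter on $\mathcal A$ in $N_{k+1}$. By induction, there is one in $N_{m+1}=W_0[b]$.

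\textsc{Step 2.} We show that $\eta$ is strongly compact in $W[b]$.

In $W[b]$, let $\Omega>\eta$ be a cardinal above all measurable cardinals, and let $\K=\K(\eta,\Omega)$. By (b), this poset is computed in the same way in $W_0[b]$. By Step 1 and Lemma \ref{lemma_existence}(2), $\ro(\K)$ carries an $\eta$-complete ultrafilter in $W_0[b]$. Since $\K$ is $\eta^+$-c.c.\ in $W[b]$, it follows from (b) and Lemma \ref{lemma_persistence} that the same is true in $W[b]$.

By Lemma \ref{lemma_S}(2), $\K$ is $\eta$-tame and forces over $W[b]$ that there is no measurable cardinal ${\geq}\eta$. By (a) and Lemma \ref{lemma_lifting}, for each $\theta\geq\eta$ it forces that there is an $\eta$-complete fine ultrafilter on $\pow(P_\eta\theta)^{W[b]}$. By Lemma \ref{lemma_removal}, there is such an ultrafilter in $W[b]$.

\textsc{Step 3.} We show that $\kappa$ is strongly compact in $W$.

Work in $W$ and fix $\lambda\geq\kappa$. By Lemma \ref{lemma_measurable}, there is a normal measure $U$ on $\kappa$. The limits of supercompact cardinals of $V$ form a club in $\kappa$, and every Mahlo cardinal of $W$ is Mahlo in $V$. Hence $E\in U$. It remains to construct the functions $h_\alpha$ required by Lemma \ref{lemma_averaging}.

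Let $\alpha\in E$, and let $\eta$, $d$ and $\T_i$ be as above. Both $\alpha$ and $\eta$ are regular in $W$, by Lemma \ref{lemma_iteration}(1). By (a), forcing with $\T_i$ does not change $P_\eta\lambda$. By Step 2, for each $i<\alpha$ we may choose a $\T_i$-name $\dot U_i$ for an $\eta$-complete fine ultrafilter on $P_\eta\lambda$.

Given $X\subseteq P_\kappa\lambda$, let $D_i$ be the dense open set of conditions in $\T_i$ which decide whether $X\cap P_\eta\lambda\in\dot U_i$. The sequence $\langle D_i:i<\alpha\rangle$ is coded by a subset of $\eta$, so it belongs to $V[G_\eta][d]$. By Lemma \ref{lemma_D}(3), we may choose $\gamma(X)<\eta$ which lies in every $D_i$. Define
\[h_\alpha(X)=\{i<\alpha:\gamma(X)\Vdash_{\T_i}X\cap P_\eta\lambda\in\dot U_i\}.\]
Condition (1) of Lemma \ref{lemma_averaging} holds because each $\dot U_i$ is forced to be fine. For condition (2), let $\langle X_\nu:\nu<\rho\rangle$ be a partition of $P_\kappa\lambda$ with $\rho<\alpha$. Choose $\gamma^*<\eta$ above all of the $\gamma(X_\nu)$, and put
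\[i_0=\sup_{\nu<\rho}d(\gamma(X_\nu),\gamma^*)<\alpha.\]
If $i_0\leq i<\alpha$, then $\gamma^*$ is stronger in $\T_i$ than every $\gamma(X_\nu)$. So $\gamma^*$ decides each statement $X_\nu\cap P_\eta\lambda\in\dot U_i$, and it decides it positively exactly when $i\in h_\alpha(X_\nu)$. Since $\dot U_i$ is forced to be an $\eta$-complete ultrafilter, this happens for exactly one $\nu$.

By Lemma \ref{lemma_averaging}, $\kappa$ is $\lambda$-strongly compact in $W$.
\end{proof}

To deduce Theorem \ref{theorem_main}, we prepare the cardinals $\kappa_k$ in increasing order.

\begin{proof}[Proof of Theorem \ref{theorem_main}]
Let $\mu_1=\omega_1$, and let $\mu_k=\kappa_{k-1}^+$ for $1<k\leq n$. Put $V^0=V$, and for $1\leq k\leq n$ let $V^k$ be an extension of $V^{k-1}$ by $\P(\mu_k,\kappa_k)$, as defined in $V^{k-1}$. For $k>1$, the model $V^{k-1}$ is an extension of $V$ by a forcing of size $\kappa_{k-1}$. So the assumptions of this section hold in $V^{k-1}$ for $\mu_k$ and $\kappa_k$.

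By Lemma \ref{lemma_iteration}(3), $V^n$ is an extension of $V^k$ by essentially $\kappa_k^+$-directed closed forcing. In particular the two models have the same sets of rank at most $\kappa_k$. By Lemma \ref{lemma_iteration}(4), in $V^n$ we have $2^{\kappa_k}=\kappa_k^+$ and there is no measurable cardinal in $(\mu_k,\kappa_k)$. By the Levy--Solovay theorem, there is none above $\kappa_n$. Hence every measurable cardinal of $V^n$ is one of $\kappa_1,\dots,\kappa_n$.

Now apply Theorem \ref{theorem_local} with ground model $V^{k-1}$, with $\kappa=\kappa_k$ and with $W_0=V^n$. It shows that $\kappa_k$ is indestructibly strongly compact in $V^n$, and in particular measurable there.
\end{proof}

\section{Questions}\label{section_questions}

We close with three problems suggested by the proof.

\subsection{Consistency strength}

For $n=2$, a single supercompact limit $\kappa$ of supercompact cardinals is enough. One applies the forcing of Apter and Gitik \cite{AG} to the least supercompact cardinal, and then applies Theorem \ref{theorem_local} to $\kappa$. However, our use of Lemma \ref{lemma_averaging} depends on having unboundedly many supercompact cardinals below $\kappa$.

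\begin{question}
Can the conclusion of Theorem \ref{theorem_main} be forced from $n$ supercompact cardinals?
\end{question}

\subsection{Ultrafilters on regular open algebras}

The colorings were needed only because Lemma \ref{lemma_existence}(1) assumes $2^\delta=\delta^+$. We do not know whether this assumption can be dropped.

\begin{question}
Is it consistent that $\kappa$ is measurable and $\ro(\Add(\kappa,1))$ carries no $\kappa$-complete ultrafilter?
\end{question}

\subsection{Infinitely many measurable cardinals}

In Step 1 of the proof of Theorem \ref{theorem_local} we removed the forcings $\S(\delta_k)$ one at a time, so we needed $W_0$ to have only finitely many measurable cardinals above $\kappa$.

\begin{question}
Can the first $\omega$ measurable cardinals all be indestructibly strongly compact?
\end{question}

\begin{thebibliography}{99}

\bibitem{Apter05} A. W. Apter, \emph{Universal indestructibility is consistent with two strongly compact cardinals}, Bull. Pol. Acad. Sci. Math. \textbf{53} (2005), 131--135.

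\bibitem{Apter22} A. W. Apter, \emph{Indestructibility when the first two measurable cardinals are strongly compact}, J. Symbolic Logic \textbf{87} (2022), 214--227.

\bibitem{AC} A. W. Apter and J. Cummings, \emph{Identity crises and strong compactness}, J. Symbolic Logic \textbf{65} (2000), 1895--1910.

\bibitem{AG} A. W. Apter and M. Gitik, \emph{The least measurable can be strongly compact and indestructible}, J. Symbolic Logic \textbf{63} (1998), 1404--1412.

\bibitem{AH} A. W. Apter and J. D. Hamkins, \emph{Universal indestructibility}, Kobe J. Math. \textbf{16} (1999), 119--130.

\bibitem{AKP} A. W. Apter, E. Kaplan and A. Poveda, \emph{The number of measures on very large measurable cardinals}, arXiv:2603.11710.

\bibitem{Cody} B. Cody, \emph{Adding a nonreflecting weakly compact set}, Notre Dame J. Form. Log. \textbf{60} (2019), 503--521. Lemma numbers refer to the arXiv version.

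\bibitem{Cummings} J. Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{CFM} J. Cummings, M. Foreman and M. Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

\bibitem{Hamkins} J. D. Hamkins, \emph{The lottery preparation}, Ann. Pure Appl. Logic \textbf{101} (2000), 103--146.

\bibitem{HS} J. D. Hamkins and D. E. Seabold, \emph{Well-founded Boolean ultrapowers as large cardinal embeddings}, arXiv:1206.6075.

\bibitem{HLH} Y. Hayut and C. Lambie-Hanson, \emph{Simultaneous stationary reflection and square sequences}, J. Math. Log. \textbf{17} (2017).

\bibitem{Kanamori} A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{Kunen} K. Kunen, \emph{Saturated ideals}, J. Symbolic Logic \textbf{43} (1978), 65--76.

\bibitem{LHL} C. Lambie-Hanson and P. L\"ucke, \emph{Squares, ascent paths, and chain conditions}, J. Symbolic Logic \textbf{83} (2018), 1512--1538.

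\bibitem{Laver} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

\bibitem{LS} A. Levy and R. M. Solovay, \emph{Measurable cardinals and the continuum hypothesis}, Israel J. Math. \textbf{5} (1967), 234--248.

\bibitem{Magidor} M. Magidor, \emph{How large is the first strongly compact cardinal? or A study on identity crises}, Ann. Math. Logic \textbf{10} (1976), 33--57.

\bibitem{Menas74} T. K. Menas, \emph{On strong compactness and supercompactness}, Ann. Math. Logic \textbf{7} (1974/75), 327--359.

\bibitem{Menas76} T. K. Menas, \emph{Consistency results concerning supercompactness}, Trans. Amer. Math. Soc. \textbf{223} (1976), 61--91.

\bibitem{Sargsyan} G. Sargsyan, \emph{On the indestructibility aspects of identity crisis}, Arch. Math. Logic \textbf{48} (2009), 493--513.

\bibitem{YY} Z. You and J. Yuan, \emph{How far is almost strong compactness from strong compactness}, J. Math. Log.

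\end{thebibliography}

\end{document}
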